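\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newenvironment{myeq}{\stepcounter{thm}\begin{equation}\tag{\thethm}}
 {\end{equation}\ignorespacesafterend}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\SO}{(\mathcal S,\mathcal O)}
\newcommand{\SaO}{(\mathcal S_{\ast},\mathcal O)}
\newcommand{\HBW}{H_{\mathrm{BW}}}
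\newcommand{\HSO}{H_{\mathrm{SO}}}
\newcommand{\HAQ}{H_{\mathrm{AQ}}}
\newcommand{\CBW}{C_{\mathrm{BW}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\var}{\varepsilon}
\newcommand{\vc}{\mathbin{\Box}}
\begin{document}
\title{A short proof of the Baues-Blanc comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Baues and Blanc identifying
Baues-Wirsching cohomology, Dwyer-Kan $\SaO$-cohomology, and the
Andr\'e-Quillen cohomology of a $\Pi$-algebra. The first isomorphism is
induced by an explicit cochain map, which alternately inserts brackets and
takes coboundaries. The second comes from two resolutions of a single
presheaf. Evaluating the cochain map in degree two shows that the $0$-th
$k$-invariant of a simplicial category is the class of its track category.
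\end{abstract}
\maketitle

\section{Introduction}

The obstructions to realizing algebraic data by spaces are cohomology
classes, but the theory in which they lie depends on how the problem is set
up. In \cite{BB}, Baues and Blanc compared three such theories:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Baues-Wirsching cohomology $\HBW^{\ast}$, which classifies track
categories (\S\ref{sbw});
\item $\SaO$-cohomology $\HSO^{\ast}$, which governs the rectification of
diagrams (\S\ref{sso});
\item Andr\'e-Quillen cohomology $\HAQ^{\ast}$, which governs the
realization of $\Pi$-algebras (\S\ref{saq}).
\end{enumerate}
Their main theorem \cite[Theorems 3.10 and 4.5]{BB} provides natural
isomorphisms
\[
\HSO^{n}(\K;D)\cong\HBW^{n+1}(\K;D)
\quad\text{and}\quad
\HAQ^{n}(\Lambda;M)\cong\HSO^{n}(\D^{+},\D;M)
\]
for $n\geq1$. Here $\K$ is a small category, $\D$ is a small category of
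free algebras, and $\D^{+}$ is obtained by adjoining the algebra $\Lambda$
to $\D$. We prove these isomorphisms in Theorems \ref{tbw} and \ref{taq},
using only basic homological algebra.

\begin{para}{The method}
The proof of the first isomorphism in \cite{BB} passes through the cubical
Boardman-Vogt construction, its triangulation, and the acyclic model
theorem. We use two observations instead: enclosing an arrow in brackets
contracts the standard resolution of $\K$, and the ways of cutting a word
form a simplex. A dimension shift then gives the isomorphism, together with
the formula $\Phi=\sigma(\delta\sigma)^{n}$ for it on cochains.

The second isomorphism is obtained in \cite{BB} by comparing a resolution
of $\Lambda$ with the mapping spaces of a resolution of $\D^{+}$, and
transporting maps into Eilenberg-Mac~Lane objects. We show instead that
both sides compute the same $\Ext$ group. The only input is that certain
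posets of finite sets are contractible, and the size of $\D$ plays no role.

The formula for $\Phi$ also reduces the identification of the first
obstructions \cite[Theorem 6.5]{BB} to a short calculation
(Theorem \ref{tk}).
\end{para}

\begin{para}{Earlier work}
A form of the first isomorphism is due to Dwyer and Kan \cite{DKH}.
Analogues were proved for algebraic theories by Jibladze and Pirashvili
\cite{JP}, and for cartesian closed categories by Ikebuchi \cite{Ik}.
Harpaz, Nuiten, and Prasma \cite{HNP} obtained a version for
$\infty$-categories.

Several of our ingredients are classical. Playing the contraction of a
comonad resolution against vanishing on free objects is the method of Barr
and Beck \cite{BaBe} for groups and associative algebras, and the same
strategy underlies \cite{JP}. Lemma \ref{lfree} is due to Baues and
Wirsching \cite{BW}. Normalization at zero maps, as in Lemma \ref{lzero},
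is familiar for categories with a zero object (cf.\ \cite{BD,BT}). The idea
of computing the cohomology of an algebra from the free algebras over it is
Andr\'e's \cite{An}. Our contribution is to reduce the whole comparison
theorem to these ideas and Lemma \ref{lacyc}. All the lemmas are proved
below, and no result of \cite{BB} is used.
\end{para}

\begin{para}{Scope}
In \cite{BB} the first isomorphism is also asserted for $n=0$. It is false
there unless one divides by inner derivations (Example \ref{ezero}), and we
prove the corrected statement. The discrepancy in low degrees is also noted
in \cite[\S1.1]{HNP}.

Sections 8--10 of \cite{BB} go on to reinterpret the higher obstructions of
\cite{BDG} by means of mapping algebras. Theorem \ref{taq} supplies the
comparison of cohomology groups needed there, but we do not reprove the
results on mapping algebras. See \cite{Ps,BP} for later treatments of that
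obstruction theory.
\end{para}

\begin{para}{Organization}
Section \ref{cbw} contains two lemmas on Baues-Wirsching cochains. The two
halves of the comparison theorem are proved in Sections \ref{cso} and
\ref{caq}, and Section \ref{ck} treats the $0$-th $k$-invariant.
\end{para}

\begin{para}{Notation and conventions}\label{snot}
A category is \emph{pointed} if it is enriched in pointed sets, so that it
has zero arrows $0$; it may or may not have a zero object. We write $fg$
for $f\circ g$, and $\pi^{n}$ for the $n$-th cohomology of a cosimplicial
abelian group. We use the following standard facts (see \cite{We}):
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A cosimplicial abelian group and its normalized subcomplex have the
same cohomology.
\item In an abelian category with enough projectives, if $R_{\ast}\to X$ is
a resolution and $\Ext^{i}(R_{p},M)=0$ for all $p$ and all $i>0$, then
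$H^{n}\Hom(R_{\ast},M)\cong\Ext^{n}(X,M)$, naturally.
\end{enumerate}
\end{para}

\section{Natural systems and Baues-Wirsching cochains}\label{cbw}

We begin with the cochain complex in which both comparisons take place.

\begin{defn}
For a small category $\K$, let $\Fac\K$ be the category whose objects are
the arrows of $\K$, with a morphism $f\to\alpha f\beta$ for each composable
$\alpha$ and $\beta$. A \emph{natural system} is a functor $D$ from
$\Fac\K$ to abelian groups. Its structure maps are written
$\alpha_{\ast}\colon D(f)\to D(\alpha f)$ and
$\beta^{\ast}\colon D(f)\to D(f\beta)$. The \emph{split extension}
$\K\ltimes D$ has arrows $(f,a)$ with $a\in D(f)$, composed by
$(f,a)(g,b)=(fg,f_{\ast}b+g^{\ast}a)$.

If $\K$ is pointed, we call $D$ \emph{reduced} if $0_{\ast}=0$ and
$0^{\ast}=0$. This says exactly that $\K\ltimes D$ is pointed by the arrows
$(0,0)$. Thus the reduced systems are the possible coefficients in the
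pointed setting.
\end{defn}

\begin{para}{Baues-Wirsching cohomology}\label{sbw}
A cochain $c\in\CBW^{p}(\K;D)$ assigns an element of $D(f_{1}\cdots f_{p})$
to each composable string $(f_{1},\dots,f_{p})$. For $p=0$ it assigns an
element of $D(1_{x})$ to each object $x$. The coboundary is
\[
\begin{split}
\delta c(f_{1},\dots,f_{p+1})=\ &(f_{1})_{\ast}c(f_{2},\dots,f_{p+1})
+\sum_{j=1}^{p}(-1)^{j}c(\dots,f_{j}f_{j+1},\dots)\\
&+(-1)^{p+1}f_{p+1}^{\ast}c(f_{1},\dots,f_{p}),
\end{split}
\]
and the cohomology is $\HBW^{\ast}(\K;D)$. For a subcategory $\LL$ with the
same objects, $\HBW^{\ast}(\K,\LL;D)$ is the cohomology of the cochains
vanishing on $\LL$. The $1$-cocycles are called \emph{derivations}, and the
$1$-coboundaries \emph{inner} derivations.

When $\K$ is pointed and $D$ is reduced, let $C^{\ast}(\K)$ be the
subcomplex of cochains which vanish whenever some argument is zero, and let
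$Z^{p}(\K)$ be its group of $p$-cocycles. For a pointed category over $\K$
we use the same notation, with $D$ pulled back.
\end{para}

\begin{lemma}\label{lzero}
The inclusion $C^{\ast}(\K)\subseteq\CBW^{\ast}(\K;D)$ is an isomorphism on
cohomology.
\end{lemma}

\begin{proof}
Let $G_{i}$ consist of the cochains vanishing whenever one of the first $i$
arguments is zero. This is a subcomplex, since $D$ is reduced. We have
$G_{0}=\CBW^{\ast}$, and $G_{i}$ agrees with $C^{\ast}$ in degrees $\leq i$.
So it suffices to contract $G_{i-1}/G_{i}$.

An element of this quotient is a function on the strings whose first zero
is in position $i$. Omit the first $i-1$ arguments from the notation. The
first $i$ terms of $\delta$ vanish on such strings, so $\delta$ is
$(-1)^{i}\delta'$, where
\[
\begin{split}
\delta'c(0,g_{1},\dots,g_{m})=\ &c(0,g_{2},\dots,g_{m})
+\sum_{j=1}^{m-1}(-1)^{j}c(0,\dots,g_{j}g_{j+1},\dots)\\
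&+(-1)^{m}g_{m}^{\ast}c(0,g_{1},\dots,g_{m-1})
\end{split}
\]
for $m\geq1$, and $\delta'c(0)=0$. Put
$rc(0,g_{1},\dots,g_{m})=c(0,0,g_{1},\dots,g_{m})$, where the new first
zero is an endomorphism. The first term of
$\delta'c(0,0,g_{1},\dots,g_{m})$ is $c(0,g_{1},\dots,g_{m})$. The other
terms add up to $-\delta'rc(0,g_{1},\dots,g_{m})$; for $m=0$ this uses
$0^{\ast}=0$. Hence $r\delta'+\delta'r=1$.
\end{proof}

The \emph{free} pointed category on a pointed graph has as nonzero arrows
the composable words, possibly empty, in the nonzero edges. We call these
edges \emph{letters}. An element of $Z^{1}$ is the same as a pointed
section of the split extension, so on a free pointed category its values on
letters may be chosen arbitrarily.

\begin{lemma}\label{lfree}
If $\G$ is a free pointed category, then $H^{p}C^{\ast}(\G)=0$ for
$p\geq2$ and all reduced coefficients $D$.
\end{lemma}

\begin{proof}
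The nonzero arrows form an ordinary free category $\G'$, and
$C^{\ast}(\G)=\CBW^{\ast}(\G';D)$. For a word $w$, let $B_{p}(w)$ be the
free abelian group on the factorizations $w=\alpha z_{1}\cdots z_{p}\beta$,
with faces given by multiplying adjacent factors. As a natural system on
$\G'$, $B_{p}$ is a sum of representables, one for each string
$(z_{1},\dots,z_{p})$. So it is projective, and
$\Hom(B_{\ast},D)=\CBW^{\ast}(\G';D)$. Let $S\subseteq B_{1}$ be the
summand on which $z_{1}$ is a single letter.

If $w$ has $k$ letters, a factorization is a weakly increasing sequence of
$p+1$ cuts, chosen among $k+1$ places. Thus $B_{\ast}(w)$ is the chain
complex of the simplex $\Delta[k]$, while $S(w)\to B_{0}(w)$ is that of the
edge path through $0,1,\dots,k$. Hence both $B_{\ast}$ and $S\to B_{0}$ are
projective resolutions of the constant system $\bZ$, and the second has
length one.
\end{proof}

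\section{$\SaO$-cohomology of a small category}\label{cso}

Fix a reduced natural system $D$ on a small pointed category $\K$ with
object set $\mathcal O$.

\begin{para}{The standard resolution}
Set $\F_{-1}=\K$, and let $\F_{q}=\F_{q}\K$ be the free pointed category on
the underlying pointed graph of $\F_{q-1}$. Write $[z]$ for the letter of
$\F_{q}$ given by an arrow $z$ of $\F_{q-1}$, with $[0]=0$. The face
functors are determined by
\begin{myeq}\label{eqface}
d_{0}[z]=z,\qquad d_{i}[z]=[d_{i-1}z]\quad(i\geq1).
\end{myeq}
This is the comonad resolution $\var\colon\F_{\bullet}\to\K$. It is a
cofibrant replacement for $\K$ among $\SaO$-\emph{categories}, that is,
categories with object set $\mathcal O$ enriched in pointed simplicial sets
(cf.\ \cite{DKS}).
\end{para}

\begin{para}{$\SaO$-cohomology}\label{sso}
The group $\HSO^{n}(\K;D)$ consists of the homotopy classes of maps over
$\K$ from $\F_{\bullet}$ to the Eilenberg-Mac~Lane object $E(D,n)$, whose
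mapping spaces are $\coprod_{f}K(D(f),n)$. By the Dold-Kan correspondence,
such a map is a normalized $n$-cocycle of the cosimplicial group of
derivations $Z^{1}(\F_{\bullet})$, and homotopic maps are cohomologous
cocycles. So we have Quillen's usual description \cite[II, \S5]{Qu}
\[
\HSO^{n}(\K;D)=\pi^{n}Z^{1}(\F_{\bullet}),
\]
which is also the starting point in \cite{BB}. For a pointed subcategory
$\LL$ with the same objects, $\HSO^{n}(\K,\LL;D)$ is obtained in the same
way from the derivations vanishing on $\F_{\bullet}\LL$.
\end{para}

\begin{remark}\label{runp}
One may also resolve by unpointed free categories, which gives
$\SO$-cohomology. This is a special case of the above. Given any category
$\K$ and any natural system $D$, adjoin a new zero to each hom-set to form
$\K_{+}$, and extend $D$ by zero. Then $C^{\ast}(\K_{+})=\CBW^{\ast}(\K;D)$,
and the nonzero arrows of $\F_{\bullet}(\K_{+})$ form the unpointed
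resolution of $\K$.
\end{remark}

The groups $C^{p}(\F_{q})$ carry two commuting differentials: $\delta$,
which raises $p$, and $\partial=\sum_{i}(-1)^{i}d_{i}^{\ast}$, which raises
$q$. For $p\geq1$ and $q\geq0$, define
$\sigma\colon C^{p}(\F_{q})\to C^{p}(\F_{q-1})$ by
\[
\sigma c(z_{1},\dots,z_{p})=c([z_{1}],\dots,[z_{p}]).
\]
By \eqref{eqface},
\begin{myeq}\label{eqcontr}
\sigma\partial+\partial\sigma=1\ \text{ on }C^{p}(\F_{q})\ \ (q\geq0),
\qquad \sigma\partial=1\ \text{ on }C^{p}(\K).
\end{myeq}

\begin{thm}\label{tbw}
The natural maps
$\Phi=\sigma(\delta\sigma)^{n}\colon Z^{1}(\F_{n})\to C^{n+1}(\K)$ commute
with the differentials up to sign, and induce isomorphisms:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\HSO^{n}(\K;D)\cong\HBW^{n+1}(\K;D)$ for $n\geq1$;
\item $\HSO^{0}(\K;D)\cong Z^{1}(\K)$, whose quotient by the inner
derivations is $\HBW^{1}(\K;D)$;
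\item $\HSO^{n}(\K,\LL;D)\cong\HBW^{n+1}(\K,\LL;D)$ for $n\geq0$.
\end{enumerate}
The same holds for the $\SO$-cohomology of any small category, with
coefficients in any natural system.
\end{thm}

\begin{proof}
Put $T=\delta\sigma$. By \eqref{eqcontr} we have
$T\partial+\partial T=\delta$, so $T$ anticommutes with $\partial$ on
$\delta$-cocycles. For $c\in Z^{1}(\F_{n})$ this gives
\[
\Phi\partial c=\sigma T^{n+1}\partial c
=(-1)^{n+1}\sigma\partial T^{n+1}c=(-1)^{n+1}\delta\Phi c .
\]

Let $p\geq1$. By \eqref{eqcontr}, $\pi^{q}C^{p}(\F_{\bullet})$ vanishes for
$q>0$ and equals $C^{p}(\K)$ for $q=0$. Hence also
$\pi^{0}Z^{p}(\F_{\bullet})=Z^{p}(\K)$. By Lemma \ref{lfree}, the sequence
\[
0\to Z^{p}(\F_{\bullet})\to C^{p}(\F_{\bullet})
\xrightarrow{\ \delta\ }Z^{p+1}(\F_{\bullet})\to0
\]
is exact. For $n\geq1$, the connecting homomorphisms are therefore
isomorphisms
\[
\pi^{n}Z^{1}(\F_{\bullet})\cong\pi^{n-1}Z^{2}(\F_{\bullet})\cong\dots\cong
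\pi^{1}Z^{n}(\F_{\bullet})\cong Z^{n+1}(\K)/\delta C^{n}(\K).
\]
If $c\in Z^{p}(\F_{q})$ and $\partial c=0$, then $c=\partial\sigma c$, so
the connecting homomorphism takes the class of $Tc$ to that of $c$. Thus
the composite from left to right is induced by $\Phi$. Together with Lemma
\ref{lzero}, this proves (a) and (b).

We have shown that $\Phi$ is a quasi-isomorphism to the truncated complex
$C^{\geq1}(\K)$, and likewise for $\LL$. Restriction to $\LL$ is surjective
on cochains. It is also surjective on $Z^{1}(\F_{n})$, because the letters
of $\F_{n}\LL$ are among those of $\F_{n}\K$. There are no nonzero relative
$0$-cochains, so (c) follows from the five lemma and Lemma \ref{lzero}. The
last assertion follows from Remark \ref{runp}.
\end{proof}

\begin{example}\label{ezero}
Let $\K$ have two objects $a$ and $b$, and a single arrow $u\colon a\to b$
besides identities and zeros. Let $D$ be the constant system $\bZ$ on the
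nonzero arrows, extended by zero. A derivation is determined by its value
on $u$, which is arbitrary, and every derivation is inner. Hence
$\HSO^{0}(\K;D)=\bZ$, whereas $\HBW^{1}(\K;D)=0$. Adjoining a zero object
to $\K$ changes neither group. So the quotient in (b) cannot be omitted.
\end{example}

\section{Andr\'e-Quillen cohomology as relative cohomology}\label{caq}

In this section \emph{algebra} means $\Pi_{\A}$-algebra, for a collection
$\A$ of spherical objects as in \cite[\S0.1]{BB}. We need only that these
form a finitary many-sorted variety with a zero object. Thus a free algebra
is a coproduct $Q=\coprod_{s\in S}A_{s}$ of free algebras on one generator.
For $I\subseteq S$ the map $Q_{I}:=\coprod_{s\in I}A_{s}\to Q$ is split
injective. Any map to $Q$ from a finitely generated free algebra factors
through some $Q_{I}$ with $I$ finite.

\begin{para}{Andr\'e-Quillen cohomology}\label{saq}
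Fix an algebra $\Lambda$ and a $\Lambda$-module $M$, that is, an abelian
group object over $\Lambda$. For an algebra $X$ over $\Lambda$, write
$M(X)=\Hom_{\Lambda}(X,M)$ for the group of maps over $\Lambda$. Let
$V_{\bullet}\to\Lambda$ be the comonad resolution. Each $V_{q}$ is free,
and the augmentation has contractible fibers on underlying simplicial sets.
As in \S\ref{sso},
\[
\HAQ^{n}(\Lambda;M)=\pi^{n}M(V_{\bullet}).
\]
\end{para}

\begin{defn}[cf.\ {\cite[Definition 4.2]{BB}}]\label{dpair}
Let $\D$ be any small full subcategory of the free algebras which contains
a copy of each finitely generated one. Form $\D^{+}$ by adjoining an object
$\star$ with $\Hom(Q,\star)=\Hom(Q,\Lambda)$, the only nonzero arrow out of
$\star$ being $1_{\star}$. We call $(\D^{+},\D)$ a $\Lambda$-\emph{pair}.
Here $\D$ is regarded as a subcategory with the same objects, by adding
$1_{\star}$ and the zero arrows.

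The module $M$ gives a reduced natural system on $\D^{+}$. Its value on
$\varphi\colon Q\to\star$ is $M(Q)$, where $Q$ lies over $\Lambda$ by
$\varphi$, and arrows of $\D$ act by precomposition. On all other arrows we
take the value $0$. (Any other reduced extension would do, since the proof
below involves only the values on arrows $Q\to\star$.)
\end{defn}

\begin{para}{Reduced presheaves}
Let $\Pi\subseteq\D$ be the full subcategory of finitely generated free
algebras. We work in the abelian category of presheaves of abelian groups
on $\Pi/\Lambda$ which vanish at the zero algebra. The module $M$ defines
such a presheaf. An algebra $X$ over $\Lambda$ defines another, $h_{X}$:
the group $h_{X}(P)$ is free abelian on $\Hom_{\Lambda}(P,X)$, except that
the zero map, when it lies over $\Lambda$, is set equal to $0$.

Zero maps factor through the zero algebra, so Yoneda's lemma gives
$\Hom(h_{P},N)=N(P)$ for $P\in\Pi/\Lambda$ and every $N$ in our category.
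Thus the $h_{P}$ are projective generators.
\end{para}

For an infinitely generated free algebra $Q$ we do not need $h_{Q}$ to be
projective, since the following is enough.

\begin{lemma}\label{lacyc}
If $Q$ is any free algebra over $\Lambda$, the natural map
$M(Q)\to\Hom(h_{Q},M)$ is an isomorphism, and $\Ext^{i}(h_{Q},M)=0$ for
$i>0$.
\end{lemma}

\begin{proof}
Write $Q=\coprod_{s\in S}A_{s}$, and put
\[
R_{p}=\bigoplus_{I_{0}\subseteq\dots\subseteq I_{p}}h_{Q_{I_{0}}},
\]
summed over chains of finite subsets of $S$, with faces given by omitting
one subset. The complex $R_{\ast}(P)$ splits into one summand for each
nonzero $a\colon P\to Q$ over $\Lambda$. This summand is the chain complex
of the poset of finite $I$ such that $a$ factors through $Q_{I}$. The poset
is nonempty and directed, hence contractible. So $R_{\ast}$ is a projective
resolution of $h_{Q}$.

Since $M(Q_{I})=\prod_{s\in I}M(A_{s})$, we have
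\[
\Hom(R_{p},M)=\prod_{s\in S}\ \
\prod_{\{s\}\subseteq I_{0}\subseteq\dots\subseteq I_{p}}M(A_{s}).
\]
The factor indexed by $s$ is the cochain complex of the poset of finite
sets containing $s$, with constant coefficients $M(A_{s})$. This poset has
a least element. So the cohomology is $\prod_{s}M(A_{s})=M(Q)$,
concentrated in degree $0$.
\end{proof}

\begin{thm}\label{taq}
For every $\Lambda$-pair $(\D^{+},\D)$, every $\Lambda$-module $M$, and all
$n\geq0$, there are natural isomorphisms
\[
\HAQ^{n}(\Lambda;M)\ \cong\ \HBW^{n+1}(\D^{+},\D;M)\ \cong\
\HSO^{n}(\D^{+},\D;M).
\]
\end{thm}

\begin{proof}
The second isomorphism is Theorem \ref{tbw}(c). For the first, we show that
both groups are $\Ext^{n}(h_{\Lambda},M)$. By Lemma \ref{lacyc} and
\S\ref{snot}(ii), this $\Ext$ group may be computed from any resolution of
$h_{\Lambda}$ by sums of presheaves $h_{Q}$ with $Q$ free. Note that the
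value of $h_{\Lambda}$ at $\psi\colon P\to\Lambda$ is $\bZ$ if $\psi\neq0$,
and is $0$ if $\psi=0$.

One such resolution is $h_{V_{\bullet}}$. Indeed, its value at $\psi$ is
the chain complex (reduced, if $\psi=0$) of the fiber of
$\Hom(P,V_{\bullet})\to\Hom(P,\Lambda)$ over $\psi$. This fiber is a finite
product of contractible simplicial sets. Applying $\Hom(-,M)$ gives
$M(V_{\bullet})$, which computes $\HAQ^{\ast}(\Lambda;M)$.

Another is the bar resolution $W_{p}=\bigoplus h_{Q_{p}}$, summed over the
strings of nonzero arrows
\[
\Lambda\xleftarrow{\ \varphi\ }Q_{0}\xleftarrow{\ f_{1}\ }\cdots
\xleftarrow{\ f_{p}\ }Q_{p}\qquad(Q_{i}\in\D).
\]
Its value at $\psi$ has as basis the strings
$x=(\varphi,f_{1},\dots,f_{p},a)$ of nonzero arrows with composite $\psi$.
The faces compose adjacent arrows, and a string containing a zero is read
as $0$. Since $P\in\D$, the map $x\mapsto(-1)^{p+1}(x,1_{P})$ contracts the
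augmented complex $W_{\ast}\to h_{\Lambda}$ at $\psi$.

By Lemma \ref{lacyc}, $\Hom(W_{p},M)$ consists of the functions assigning
an element of $M(Q_{p})$ to each string $(\varphi,f_{1},\dots,f_{p})$.
Normalize this cosimplicial group, so that its cochains vanish when some
$f_{i}$ is an identity. Do the same to the relative complex
$\ker(C^{\ast}(\D^{+})\to C^{\ast}(\D))$. A string in $\D^{+}$ with no
zeros or identities, and not contained in $\D$, has precisely the form
$(\varphi,f_{1},\dots,f_{p})$. On such a string the first term of $\delta$
vanishes for relative cochains, and the remaining terms are minus the
coboundary of $\Hom(W_{\ast},M)$. So the two normalized complexes agree, up
to sign and a shift of degree by one. By \S\ref{snot}(i) and Lemma
\ref{lzero},
\[
H^{n}\Hom(W_{\ast},M)\cong\HBW^{n+1}(\D^{+},\D;M).
\]

Both resolutions are functorial in $\Lambda$, and restriction of presheaves
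is exact. Hence the isomorphisms are natural in $\Lambda$ as well as in
$M$.
\end{proof}

\section{The $0$-th $k$-invariant}\label{ck}

We now evaluate $\Phi$ on the first obstruction class. Let $\X$ be a
fibrant $\SaO$-category, with $\K=\pi_{0}\X$ and fundamental track category
$\E$. Assume that $\E$ is a \emph{linear track extension} of $\K$ by $D$.
This means that the automorphism group of each arrow in the class $f$ is
identified with $D(f)$, compatibly with conjugation by tracks and with
composition by arrows. The system $D$ is reduced, because composition in
$\X$ factors through smash products. This setting includes those of
\cite[\S\S6.4 and 6.7]{BB}.

\begin{para}{The class of the track category}
Write $G\vc H$ for the vertical composite of tracks ($H$ first), and
$G\ast H$ for the horizontal composite. Two parallel tracks over $f$ have a
difference $H-H'\in D(f)$. Choose a representative $tf$ for each arrow $f$
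of $\K$, with $t0=0$, and tracks
$\mu(f,g)\colon tf\cdot tg\Rightarrow t(fg)$. The class
$\chi_{\E}\in\HBW^{3}(\K;D)$ of the extension is represented, for any such
choices, by
\begin{myeq}\label{eqchi}
\chi(f,g,h)=\mu(f,gh)\vc(1\ast\mu(g,h))-\mu(fg,h)\vc(\mu(f,g)\ast1)
\end{myeq}
(this is the cocycle of \cite[\S2.9]{BB}).
\end{para}

\begin{para}{The $k$-invariant}
The class $k_{0}\in\HSO^{2}(\K;D)$ is the obstruction to lifting
$\F_{\bullet}\to\K$ to the Postnikov section $P_{1}\X$, which is equivalent
to the nerve of $\E$ (cf.\ \cite{DKSm}). To write it down, extend $t$ to a
pointed functor on $\F_{0}$ by $t[f]=tf$. For each arrow $x$ of $\F_{0}$
choose a track $u(x)\colon tx\Rightarrow t[\var x]$, taking the identity
when $x$ is a letter or zero. Since $\F_{1}$ is free, the rule $H[x]=u(x)$
extends by horizontal composition to tracks
$H(y)\colon td_{0}y\Rightarrow td_{1}y$ for all $y\in\F_{1}$. The
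obstruction cocycle measures the failure of triangles to commute:
\[
k(\tau)=H(d_{1}\tau)-H(d_{2}\tau)\vc H(d_{0}\tau)\qquad(\tau\in\F_{2}).
\]
It is a derivation by the interchange law.

To see that $k$ is the $k$-invariant in the sense of Postnikov squares, let
$\Y$ be the pullback of the path fibration along
$k\colon\F_{\bullet}\to E(D,2)$. A $q$-simplex of $\Y$ is an arrow
$\tau\in\F_{q}$, together with a normalized $1$-cochain $a$ on $\Delta[q]$,
with values in $D(\var\tau)$, whose coboundary is the restriction of $k$.
Subtracting $a$ from the tracks $H(y)^{-1}$ on the edges $y$ of $\tau$
makes all triangles commute. This defines a simplicial functor from $\Y$ to
the nerve of $\E$. Over each $f$ it is a map of spaces of type $K(D(f),1)$
inducing an isomorphism on $\pi_{1}$, so it is a weak equivalence. The
formula for $k$ fixes our sign convention for $k_{0}$.
\end{para}

\begin{thm}\label{tk}
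The isomorphism of Theorem \ref{tbw} takes $k_{0}$ to $\chi_{\E}$.
\end{thm}

\begin{proof}
Take $\mu(f,g)=u([f][g])$. For arrows $x$ and $x'$ of $\F_{0}$, the faces
$d_{0},d_{1},d_{2}$ of $[[x][x']]\in\F_{2}$ are $[x][x']$, $[xx']$, and
$[[\var x][\var x']]$, by \eqref{eqface}. Similarly those of $[[x]]$ are
$[x]$, $[x]$, and $[[\var x]]$, so that $k([[x]])=0$. Therefore
$b=\sigma\delta\sigma k$ is given by
\[
b(x,x')=-k([[x][x']])=\mu(\var x,\var x')\vc(u(x)\ast u(x'))-u(xx').
\]
In particular $b([f],[g])=0$, so
\[
\Phi k(f,g,h)=\delta b([f],[g],[h])=b([f],[g][h])-b([f][g],[h]).
\]
The two occurrences of $u([f][g][h])$ cancel, and what remains is
\eqref{eqchi}.
\end{proof}

\begin{remark}
Being a natural cochain map up to sign, $\Phi$ commutes up to sign with the
connecting homomorphisms of a pair. So for $\K=\D$ the images of $k_{0}$
and $\chi_{\E}$ in the relative cohomology of a $\Lambda$-pair also
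correspond, up to sign. These are the first obstructions to realizing
$\Lambda$ compared in \cite[Corollary 6.10]{BB}.
\end{remark}

\end{document}
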